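\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nothing}[theorem]{}

\newcommand{\qed}{\nobreak\hfill$\square$}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\qed\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Bbar}{\bar{B}}
\newcommand{\Cbar}{\bar{C}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\FF}{\mathbb{F}}
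\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\lmod}[1]{{}_{#1}\mathsf{mod}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The Brou\'e invariant of a perfect isometry\\ and of a derived equivalence\footnote{{\bf MR Subject Classification:} 20C15, 20C20, 20J06. {\bf Keywords:} Blocks of finite groups; perfect isometry; derived equivalence; stable equivalence of Morita type; inertial index.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\maketitle

\begin{abstract}
The Brou\'e invariant of a perfect isometry between two $p$-blocks is the common class in $\FF_p^\times$ of the ratios of the codegrees of corresponding characters. It was expressed in local terms, up to a sign, by Boltje for $p$-permutation equivalences and by Huang for Morita equivalences with endopermutation source. We compute it for every perfect isometry: the sign has to be replaced with a square root of the quotient of the two inertial indices. We then show that every stable equivalence of Morita type preserves the inertial index modulo $p$. Hence Boltje's formula holds for all Morita and derived equivalences, with no condition on vertices or sources. It does not hold for all perfect isometries when $p\ge5$: every element of $\FF_p^\times$ occurs in place of the sign. As an application, the Isaacs-Navarro congruence conjecture holds for every block that is perfectly isometric to its Brauer correspondent, and Turull's refinement follows from any derived equivalence over $\ZZ_p$.
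\end{abstract}


\section{Introduction}\label{sec intro}

Let $G$ and $H$ be finite groups and let $(\KK,\calO,k)$ be a $p$-modular system such that $k$ is algebraically closed and $\calO$ contains a root of unity $\zeta$ of order $\exp(G\times H)$. Let $B=\calO Gb$ and $C=\calO Hc$ be block algebras with defect groups $D$ and $E$, and set $\Bbar:=k\otimes_\calO B$ and $\Cbar:=k\otimes_\calO C$. We write $R(\KK Gb)$ for the group of virtual characters of $B$. All modules are finitely generated.

A virtual character $\mu$ of $(\KK Gb,\KK Hc)$-bimodules induces, by tensoring over $\KK H$, a homomorphism $I_\mu\colon R(\KK Hc)\to R(\KK Gb)$. Following Brou\'e \cite{Broue}, $\mu$ is a {\em perfect isometry} between $B$ and $C$ if $I_\mu$ is a bijective isometry and, for all $(g,h)\in G\times H$,
\begin{itemize}
\item[(i)] $\mu(g,h)$ is divisible in $\calO$ by $|C_G(g)|$ and by $|C_H(h)|$, and
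\item[(ii)] $\mu(g,h)=0$ whenever exactly one of $g$ and $h$ is a $p'$-element.
\end{itemize}
Every derived equivalence between $B$ and $C$ induces a perfect isometry, see \cite[Th\'eor\`eme~3.1]{Broue}. By \cite[Lemme~1.6]{Broue}, the numbers
\begin{equation}\label{eqn quotient}
   \frac{|G|/I_\mu(\psi)(1)}{|H|/\psi(1)}\,,\quad \psi\in\Irr(\KK Hc)\,,
\end{equation}
are units of $\ZZ_{(p)}$ which all have the same class $\beta(\mu)\in\FF_p^\times$. In \cite{Boltje} this class was named the {\em Brou\'e invariant} of $\mu$.

\smallskip
Let $(D,f_D)$ be a maximal $B$-Brauer pair and let $T_D$ be the simple $kC_G(D)f_D$-module. The integers
\begin{equation*}
   b(B):=\frac{[C_G(D):Z(D)]}{\dim_k(T_D)}\quad\text{and}\quad e(B):=[N_G(D,f_D):DC_G(D)]
\end{equation*}
depend only on $B$ and are prime to $p$. The second is the {\em inertial index} of $B$. As in \cite{Boltje}, $\beta(B)\in\FF_p^\times$ denotes the class of $b(B)$. Boltje proved in \cite[Theorem~1.1]{Boltje} that
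\begin{equation}\label{eqn Boltje}
   \beta(\mu)=\pm\frac{\beta(B)}{\beta(C)}
\end{equation}
if $\mu$ comes from a $p$-permutation equivalence, for instance from a splendid Rickard equivalence. Recently, Huang \cite[Theorem~1.1]{Huang} proved (\ref{eqn Boltje}) for Morita equivalences with endopermutation source. Both proofs use the Green correspondence for bimodules with twisted diagonal vertices, and in both situations $B$ and $C$ have isomorphic fusion systems. No such structure is available for a general perfect isometry, Morita equivalence or derived equivalence.

\smallskip
Our first theorem gives $\beta(\mu)$ without any hypothesis on $\mu$. Choose source idempotents $i\in B^D$ and $j\in C^E$, and set
\begin{equation*}
   s(\mu):=\sum_{\psi\in\Irr(\KK Hc)} I_\mu(\psi)(i)\cdot\psi(j)\in\ZZ\,.
\end{equation*}
This number is independent of the choices. If $\mu$ is the character of a complex $X_\bullet$ of $\calO$-free bimodules then $s(\mu)=\sum_n(-1)^n\rk_\calO(iX_nj)$.

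\begin{theorem}\label{thm main}
Let $\mu$ be a perfect isometry between $B$ and $C$. Then $s(\mu)/(|D|\,e(C))$ is a unit of $\ZZ_{(p)}$, and its class $\varepsilon(\mu)\in\FF_p^\times$ satisfies
\begin{equation*}
   \beta(\mu)=\varepsilon(\mu)\cdot\frac{\beta(B)}{\beta(C)}\quad\text{and}\quad \varepsilon(\mu)^2=\frac{e(B)}{e(C)}\quad\text{in }\FF_p\,.
\end{equation*}
Thus, up to a sign, $\beta(\mu)$ is determined by local data of $B$ and $C$, and (\ref{eqn Boltje}) holds if and only if $e(B)\equiv e(C)\bmod p$.
\end{theorem}

This leaves the question when the inertial indices are congruent. The next two theorems say that they are congruent for all the usual equivalences of categories, but not for all perfect isometries. Recall that $\Bbar$ and $\Cbar$ are stably equivalent of Morita type whenever $B$ and $C$, or just $\Bbar$ and $\Cbar$, are Morita equivalent or derived equivalent, see \cite[Corollary~5.5]{Rickard}.

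\begin{theorem}\label{thm stable}
Suppose that $\Bbar$ and $\Cbar$ are stably equivalent of Morita type. Then
\begin{equation*}
   e(B)\equiv e(C)\mod p\,,
\end{equation*}
and every perfect isometry $\mu$ between $B$ and $C$ has $\varepsilon(\mu)\in\{\pm1\}$. In particular, (\ref{eqn Boltje}) holds for every Morita equivalence and every derived equivalence between $B$ and $C$.
\end{theorem}

\begin{theorem}\label{thm examples}
Let $p$ be any prime and let $n$ be a positive integer prime to $p$. There exist $p$-blocks $B$ and $C$ of solvable groups, with the same normal elementary abelian defect group, and a perfect isometry $\mu$ between them such that
\begin{equation*}
   b(B)=b(C)\,,\quad e(B)=n^2\,e(C)\,,\quad\text{and}\quad \beta(\mu)=n+p\ZZ\,.
\end{equation*}
Thus $\varepsilon(\mu)$ can be any element of $\FF_p^\times$, and (\ref{eqn Boltje}) has counterexamples for every $p\ge5$.
\end{theorem}

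\begin{remark}
(a) Theorem~\ref{thm main} alone gives (\ref{eqn Boltje}) for every isotypy and every perfect self-isometry. Our proofs do not use the theorems of Boltje and Huang. Comparison with them shows that in their situations $\varepsilon(\mu)$ is the sign of the $p$-permutation equivalence, respectively the class of the rank of the source.

\smallskip
(b) The invariance of the inertial quotient has been established for particular defect groups, for instance under stable equivalences of Morita type for elementary abelian groups of order $8$ in \cite{KKL} and under Morita equivalences for order $32$ in \cite{AS}. Zhang and Zhou \cite{ZZ} recently showed that a block which is Morita equivalent over $k$ to the group algebra of a $p$-group is nilpotent. Theorem~\ref{thm stable} makes no assumption on the blocks, but it gives only a congruence. We do not know if its hypothesis implies $e(B)=e(C)$.
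\end{remark}

A block and its Brauer correspondent have a maximal Brauer pair in common, with the same stabilizer and the same centralizer. So they have the same invariants $b(-)$ and $e(-)$, and Theorem~\ref{thm main} yields the following.

\begin{corollary}\label{cor main}
If $H=N_G(D)$ and $C$ is the Brauer correspondent of $B$, then every perfect isometry between $B$ and $C$ has Brou\'e invariant $1$ or $-1$.
\end{corollary}

We apply this to refinements of the Alperin-McKay conjecture. For $\chi\in\Irr(\KK G)$, let $r(\chi)$ be the $p'$-part of $|G|/\chi(1)$, and let $h(\chi)\in\QQ/\ZZ$ be the Hasse invariant of the simple component of $\QQ_pG$ that belongs to $\chi$. Conjecture~B of Isaacs and Navarro \cite{IN} asks for a bijection between the characters of height zero of $B$ and of its Brauer correspondent which preserves $\pm r(\chi)$ modulo $p$. The refinements due to Navarro \cite{Navarro2004} and Turull \cite{Turull}, in the form stated in \cite[Section~1]{Boltje}, ask in addition that $\QQ_p(\chi)$ and $h(\chi)$ be preserved. Set $\Gamma:=\Gal(\QQ_p(\zeta)/\QQ_p)$, and let $\tilde b\in\ZZ_pG$ and $\tilde c\in\ZZ_pH$ be the sums of the $\Gamma$-conjugates of $b$ and $c$.

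\begin{theorem}\label{thm app}
Let $H=N_G(D)$ and let $C$ be the Brauer correspondent of $B$.

\smallskip
{\rm (a)} If $B$ and $C$ are perfectly isometric, then there is a height preserving bijection $\alpha\colon\Irr(\KK Hc)\to\Irr(\KK Gb)$ with $r(\alpha(\psi))\equiv\pm r(\psi)\bmod p$ for all $\psi$. In particular, Conjecture~B of \cite{IN} holds for $B$.

\smallskip
{\rm (b)} If the $\ZZ_p$-algebras $\ZZ_pG\tilde b$ and $\ZZ_pH\tilde c$ are derived equivalent, then $b$ and $c$ have the same stabilizer $\Gamma_b$ in $\Gamma$, and there is a $\Gamma_b$-equivariant bijection $\alpha$ as in {\rm (a)} with $\QQ_p(\alpha(\psi))=\QQ_p(\psi)$ and $h(\alpha(\psi))=h(\psi)$ for all $\psi$.
\end{theorem}

Part (a) was known for $p$-permutation equivalences \cite{Boltje} and for inertial blocks \cite{Huang}, and Part (b) for splendid Rickard equivalences \cite{Boltje}. By (a), even the weakest form of Brou\'e's abelian defect group conjecture, the existence of a perfect isometry, implies Conjecture~B for the block in question.

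\medskip
Section~\ref{sec degrees} studies dimensions modulo $p$ over a source algebra and contains the proof of Theorem~\ref{thm main}. In Section~\ref{sec local} we localize the stable category of a block at a generic point of its cohomology variety, where it becomes a product of tensor categories attached to $p$-groups. Theorem~\ref{thm stable} is proved in Section~\ref{sec stable}. The idea is that an equivalence between two such categories, although it need not respect tensor products, must send the unit object to an invertible object. Theorems~\ref{thm examples} and \ref{thm app} are proved in Sections~\ref{sec examples} and \ref{sec app}.


\section{Source algebras and the proof of Theorem~\ref{thm main}}\label{sec degrees}

We keep the notation of the introduction. The source idempotent $i$ is chosen with $\br_D(i)f_D\neq0$, its image in $\Bbar$ is again denoted by $i$, and $\calF$ is the fusion system of $B$ on $D$ determined by $(D,f_D)$. Integers are identified with their classes in $\FF_p$ when no confusion is possible.

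\begin{nothing}\label{noth form} {\em The Cartan form.}\quad
Let $G_0(\Bbar)$ be the Grothendieck group of $\lmod{\Bbar}$. We identify it, through Brauer characters, with a group of class functions vanishing outside the $p'$-elements of $G$. The decomposition map $d\colon R(\KK Gb)\to G_0(\Bbar)$ is then multiplication with the characteristic function of the set of $p'$-elements, and it is surjective. The Schur inner product restricts to a symmetric $\QQ$-valued form $\langle-,-\rangle$ on $G_0(\Bbar)$. Its Gram matrix is the inverse of the Cartan matrix, and $\langle P,X\rangle=\dim_k\Hom_{\Bbar}(P,X)$ if $P$ is projective.

By a theorem of Brauer (see \cite[Theorem~3.26]{Navarro1998}), exactly one elementary divisor of the Cartan matrix equals $|D|$, and the others are smaller powers of $p$. Hence $|D|$ is the least common denominator of the values of $\langle-,-\rangle$, and
\begin{equation*}
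   [X,Y]_B:=|D|\langle X,Y\rangle+p\ZZ
\end{equation*}
defines a symmetric bilinear form of rank one on $G_0(\Bbar)/pG_0(\Bbar)$. We also consider the homomorphism
\begin{equation*}
   \delta_B\colon G_0(\Bbar)\to\FF_p\,,\quad X\mapsto\dim_k(iX)+p\ZZ\,.
\end{equation*}
It does not depend on the choice of $D$ and $i$, since any two source idempotents are conjugate in $B$. If $D\neq1$ then it vanishes on projective modules.
\end{nothing}

\begin{nothing}\label{noth source} {\em The source algebra as a bimodule.}\quad
The algebra $i\Bbar i$ has a $k$-basis $\Omega$ which is stable under left and right multiplication by $D$. Both actions are free. For $R\le D$, let $\Omega^R$ be the set of elements of $\Omega$ that commute with $R$. We use two results of Puig, see \cite[Theorem~8.7.1]{Linckelmann} and \cite[Theorem~44.3]{Thevenaz}.

\smallskip
(a) If $\omega\in\Omega$, $R\le D$, and $\varphi\colon R\to D$ satisfies $\omega r=\varphi(r)\omega$ for all $r\in R$, then $\varphi$ is a morphism in $\calF$.

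\smallskip
(b) The $D\times D$-orbits of length $|D|$ in $\Omega$ are isomorphic to the bisets $Dg$, one for each coset $gDC_G(D)$ in $N_G(D,f_D)$. In particular, $|\Omega|/|D|\equiv e(B)\bmod p$ and $|\Omega^D|=|Z(D)|$.
\end{nothing}

\begin{lemma}\label{lem degrees}
The map $\delta_B$ is non-zero, and for all $X,Y\in G_0(\Bbar)$ the following hold.

\smallskip
{\rm (a)} $[X,Y]_B=\delta_B(X)\delta_B(Y)/e(B)$.

\smallskip
{\rm (b)} The number $|D|\dim_k(X)/|G|$ lies in $\ZZ_{(p)}$, and its class in $\FF_p$ is $\delta_B(X)/(e(B)\beta(B))$.
\end{lemma}

\begin{proof}
(a) Set $X_0:=\Bbar i\otimes_{kD}k$. Since $\Bbar i$ is free as a right $kD$-module, we have $\Bbar i=|D|\cdot X_0$ in $G_0(\Bbar)$. Therefore
\begin{equation}\label{eqn X0}
   [X_0,X]_B=\delta_B(X)\quad\text{and}\quad \delta_B(X_0)=|\Omega|/|D|=e(B)\neq0
\end{equation}
in $\FF_p$. As the form has rank one, $[X,Y]_B\,[X_0,X_0]_B=[X_0,X]_B\,[X_0,Y]_B$. This is the assertion.

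\smallskip
(b) Let $P$ be a Sylow $p$-subgroup of $G$ and set $X_1:=\Bbar\otimes_{kP}k$, so that $\Bbar=|P|\cdot X_1$ in $G_0(\Bbar)$. Since $\dim_k(X)=\langle\Bbar,X\rangle$, we have
\begin{equation*}
   \frac{|D|\dim_k(X)}{|G|}=\frac{|D|\langle X_1,X\rangle}{[G:P]}\in\ZZ_{(p)}\,.
\end{equation*}
Let $a\in\calO$ be the coefficient of $1\in G$ in the idempotent $i\in\calO G$. Taking the trace of $i$ on $\calO G$ gives $\rk_\calO(iB)=|G|a$, so that $\dim_k(iX_1)=[G:P]a$. By (a), the class to be computed is $\delta_B(X)\bar a/e(B)$, where $\bar a\in k$ is the image of $a$.

Now $\bar a$ is also the coefficient of $1$ in $\br_D(i)$, which is a primitive idempotent of $kC_G(D)f_D$. Lift it to an idempotent of $\calO C_G(D)$, with coefficient $a'$ at $1$. Then $|C_G(D)|a'$ is the dimension of the projective cover of $T_D$. This dimension is $|Z(D)|\dim_k(T_D)$, because $f_D$ has defect group $Z(D)$ and only one simple module. Thus $a'=1/b(B)$ and $\bar a=\beta(B)^{-1}$.
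\end{proof}

\begin{lemma}\label{lem lambda}
Let $\theta\colon G_0(\Cbar)\to G_0(\Bbar)$ be a homomorphism with $[\theta Y,\theta Y']_B=[Y,Y']_C$ for all $Y$ and $Y'$. Then $\delta_B\circ\theta=\lambda\cdot\delta_C$ for some $\lambda\in\FF_p^\times$ with $\lambda^2=e(B)/e(C)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem degrees}(a), $\delta_B(\theta Y)\delta_B(\theta Y')/e(B)=\delta_C(Y)\delta_C(Y')/e(C)$. Fix $Y'$ with $\delta_C(Y')\neq0$ and set $\lambda:=\delta_B(\theta Y')/\delta_C(Y')$. The case $Y=Y'$ gives the value of $\lambda^2$, and the general case then gives $\delta_B(\theta Y)=\lambda\delta_C(Y)$.
\end{proof}

\begin{proof} {\em of Theorem~\ref{thm main}.}\quad
By Condition (ii), the linear extension of $I_\mu$ to class functions commutes with $d$. It therefore restricts to a bijective isometry $\theta\colon G_0(\Cbar)\to G_0(\Bbar)$. Comparing denominators gives $|D|=|E|$, so Lemma~\ref{lem lambda} applies to $\theta$ and provides $\lambda$.

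Let $\psi\in\Irr(\KK Hc)$ have height zero and set $\chi:=I_\mu(\psi)$. By Lemma~\ref{lem degrees}(b), $\delta_C(d\psi)\neq0$. The number in (\ref{eqn quotient}) is the quotient of $|E|\psi(1)/|H|$ by $|D|\chi(1)/|G|$. The same lemma now gives
\begin{equation*}
   \beta(\mu)=\frac{\delta_C(d\psi)}{e(C)\beta(C)}\cdot\frac{e(B)\beta(B)}{\lambda\,\delta_C(d\psi)}=\lambda\cdot\frac{\beta(B)}{\beta(C)}\,.
\end{equation*}
It remains to identify $\lambda$. The character of $Cj$ is $\Phi=\sum_\psi\psi(j)\psi$, and $d\Phi=|E|\cdot Y_0$ with $Y_0:=\Cbar j\otimes_{kE}k$. Hence $s(\mu)=I_\mu(\Phi)(i)=|E|\dim_k(i\,\theta(Y_0))$. By (\ref{eqn X0}), applied to $C$, the integer $s(\mu)/|D|$ has class $\lambda\delta_C(Y_0)=\lambda\,e(C)$. Thus $\lambda=\varepsilon(\mu)$.
\end{proof}

For use in the next section we show that, up to a sign, $\delta_B$ can be computed in a nilpotent block of a centralizer. If $(V,f)\le(D,f_D)$ and $V$ is fully $\calF$-centralized, then $C_D(V)$ is a defect group of the block $f$ of $kC_G(V)$, and $C_\calF(V)$ is its fusion system, see \cite[Section~IV.3]{AKO}.

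\begin{lemma}\label{lem nilpotent}
Let $(V,f)\le(D,f_D)$ be a $B$-Brauer pair such that $V$ is abelian and fully $\calF$-centralized and $f$ is nilpotent. There is a sign $t$ such that, for every $\Bbar$-module $X$, $\delta_B(X)$ is the class of $t$ times the composition length of the $kC_G(V)$-module $fX$.
\end{lemma}

\begin{proof}
Set $L:=C_G(V)$ and $Q:=C_D(V)$. By Puig's theorem \cite{Puig}, $kLf$ is a matrix algebra over $kQ$. The idempotent $\br_V(i)\in kLf$ is a sum of, say, $t$ orthogonal primitive idempotents. The difference $i-\br_V(i)$ is a linear combination of sums over non-trivial $V$-conjugation orbits in $G$, so it has trace $0\in k$ on $X$. Hence $\dim_k(iX)$ is congruent to $\dim_k(\br_V(i)X)$, which is $t$ times the composition length of $fX$. Moreover,
\begin{equation*}
   t^2|Q|=\dim_k\bigl(\br_V(i)\,kL\,\br_V(i)\bigr)=|\Omega^V|\,.
\end{equation*}
For $R\le D$ set $n_R:=|\Omega^R|/|C_D(R)|$. Then $n_V=t^2$ and $n_D=1$, and it suffices to show that $n_V\equiv n_D\bmod p$.

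Let $R\trianglelefteq R_1\le D$ with $Z:=C_D(R)\le R_1$, and suppose that every $\calF$-automorphism of $R_1$ which is trivial on $R$ is conjugation by an element of $Z$. We claim that $n_R\equiv n_{R_1}\bmod p$. The group $R_1$ acts by conjugation on the set $Z\backslash\Omega^R$, which has $n_R$ elements. If $Z\omega$ is fixed then $\omega r=\varphi(r)\omega$ for a function $\varphi\colon R_1\to R_1$ which is the identity on $R$. By \ref{noth source}(a), $\varphi$ is an $\calF$-automorphism. So it is conjugation by some $z\in Z$, and $z^{-1}\omega\in\Omega^{R_1}$. Conversely, a $Z$-orbit that meets $\Omega^{R_1}$ is fixed, and it meets $\Omega^{R_1}$ in a single $C_D(R_1)$-orbit. Thus there are $n_{R_1}$ fixed points, and the claim follows.

The claim applies to $V\trianglelefteq Q$, since $C_\calF(V)=\calF_Q(Q)$. Next, $Q$ is $\calF$-centric. Indeed, every morphism $\varphi\colon Q\to D$ in $\calF$ has image $C_D(\varphi(V))$, since $V$ is fully centralized, and this group contains $C_D(\varphi(Q))$. By \cite[Proposition~A.8]{BLO}, two morphisms in $\calF$ which agree on a centric subgroup $R$ differ by conjugation with an element of $Z(R)$. So the claim also applies to $R\trianglelefteq N_D(R)$ whenever $Q\le R<D$. This gives $n_V\equiv n_Q\equiv\cdots\equiv n_D\bmod p$.
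\end{proof}


\section{Stable categories at a point}\label{sec local}

In this section $p$ is odd, and $\LL$ is an algebraically closed field of infinite transcendence degree over $k$.

\begin{nothing}\label{noth points} {\em Points and stalks.}\quad
(a) Let $R$ be a finitely generated commutative $k$-algebra. A {\em point} of $R$ is a $k$-algebra homomorphism $x\colon R\to\LL$, and $\dim(x)$ is the Krull dimension of $R/\ker(x)$. Every prime ideal is the kernel of a point. We denote by $R_x$ the strict henselization of the localization $R_{\ker(x)}$, formed with the separable closure of the residue field in $\LL$. It is a noetherian local ring, faithfully flat over $R_{\ker(x)}$ and of the same Krull dimension. For an $R$-module $U$ we set $U_x:=U\otimes_RR_x$.

If $R\to S$ is a finite homomorphism and $y$ is a point of $R$, we write $x\mid y$ for the finitely many points $x$ of $S$ which restrict to $y$. They satisfy $\dim(x)=\dim(y)$, and one has canonically
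\begin{equation}\label{eqn stalks}
   S\otimes_RR_y=\prod_{x\mid y}S_x\,,
\end{equation}
see \cite[18.8]{EGA}. Let $\epsilon_x\in S\otimes_RR_y$ be the idempotent of the factor $S_x$. Under a further finite homomorphism $S\to S'$, it is mapped to the sum of the $\epsilon_z$ with $z\mid x$.

\smallskip
(b) For an $R$-linear additive category $\calA$, let $\calA_y$ be obtained by tensoring all morphism modules with $R_y$ and passing to the idempotent completion. If the $R$-linear structure comes from an $S$-linear one, then (\ref{eqn stalks}) gives a decomposition $\calA_y=\prod_{x\mid y}\calA_x$.
\end{nothing}

\begin{nothing}\label{noth E} {\em The categories $\calE$.}\quad
(a) For a $kG$-module $U$ we set
\begin{equation*}
   \calH_G:=\bigoplus_{n\ge0}H^{2n}(G,k)\quad\text{and}\quad\hat\calH_G(U):=\bigoplus_{n\ge0}\hat H^{2n}(G,U)\,,
\end{equation*}
where $\hat H$ is Tate cohomology, and we forget the gradings. By the Evens-Venkov theorem (see \cite[Section~4.2]{Benson}), $\calH_G$ is a finitely generated commutative $k$-algebra, and $\hat\calH_G(U)$ and $\calH_K$, for $K\le G$, are finitely generated $\calH_G$-modules.

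Let $\calE(kG)$ be the $\calH_G$-linear category whose objects are the $kG$-modules, with $\Hom(X,Y):=\hat\calH_G(\Hom_k(X,Y))$ and the Yoneda product as composition. The endomorphism of $X$ given by $\eta\in\calH_G$ is denoted by $\eta_X$. The functors $\Hom(-,Y)$ send short exact sequences of modules to sequences that are exact in the middle. The $\Bbar$-modules form a direct factor $\calE(\Bbar)$ of $\calE(kG)$. A bimodule that is projective on both sides induces a functor between such categories, and a stable equivalence of Morita type induces an equivalence.

\smallskip
(b) Let $Q$ be a non-trivial $p$-group. Since only even degrees occur, $\otimes_k$ and the cup product make $\calE(kQ)$ a rigid symmetric monoidal $\calH_Q$-linear category. Its unit is $k$, with $\End(k)=\calH_Q$, and the categorical trace $\tr\colon\End(X)\to\calH_Q$ is induced by the trace map $\End_k(X)\to k$. For a point $w$ of $\calH_Q$, the category $\calE(kQ)_w$ is again rigid symmetric monoidal, and $\End(k)=(\calH_Q)_w$ is local. We write $\Dim(Y)\in(\calH_Q)_w$ for the categorical dimension of an object $Y$. If $Y$ is a module then $\Dim(Y)=\dim_k(Y)\cdot1$. If $Y$ is the image of an idempotent then $\Dim(Y)$ is the trace of this idempotent.
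\end{nothing}

\begin{lemma}\label{lem unit}
Let $Q$ be a non-trivial $p$-group, $w$ a point of $\calH_Q$, and $Y$ an object of $\calE(kQ)_w$.

\smallskip
{\rm (a)} If $Y\neq0$ then $\Hom(k,Y)\neq0$.

\smallskip
{\rm (b)} If $\Dim(Y)$ is a unit then $\End(Y)\cong\End(k)\oplus W$ for an $(\calH_Q)_w$-module $W$ such that $W=0$ implies $\Dim(Y)^2=1$.
\end{lemma}

\begin{proof}
(a) Since $(\calH_Q)_w$ is flat over $\calH_Q$, the functor $\Hom(-,Y)$ is half exact on $kQ$-modules. If it vanishes on $k$, then it vanishes on all modules, by induction on the dimension. But $Y$ is a summand of a module, so $Y=0$ in this case.

\smallskip
(b) The composition $k\to Y^*\otimes Y\to k$ of coevaluation and evaluation is $\Dim(Y)$. Hence $Y^*\otimes Y\cong k\oplus Y_0$ for some object $Y_0$, and $\End(Y)\cong\Hom(k,Y^*\otimes Y)\cong\End(k)\oplus W$ with $W:=\Hom(k,Y_0)$. If $W=0$ then $Y_0=0$ by (a), and $\Dim(Y)^2=\Dim(Y^*\otimes Y)=1$.
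\end{proof}

\begin{lemma}\label{lem trace}
Let $P$ and $Q$ be non-trivial $p$-groups, let $N$ be a $(kP,kQ)$-bimodule which is projective on both sides, and let $\Psi\colon\calE(kQ)\to\calE(kP)$ be the functor induced by $N$. For $\eta\in\calH_Q$ and every $kQ$-module $U$ one has
\begin{equation*}
   \tr(\Psi(\eta_U))=\dim_k(U)\cdot\tr(\Psi(\eta_k))\quad\text{in }\calH_P\,.
\end{equation*}
\end{lemma}

\begin{proof}
For every endomorphism $u$ of the right $kQ$-module $N$, the trace of $u\otimes1$ on $N\otimes_{kQ}U$ is $\dim_k(U)$ times its trace on $N\otimes_{kQ}k$. This follows by applying the exact functor $N\otimes_{kQ}-$ to a composition series of $U$. It settles the case where $\eta$ has degree $0$.

Let $\eta$ have degree $2n>0$, and represent it by an exact sequence $Z_\bullet$ of $kQ$-modules with both end terms $k$. Then $\Psi(\eta_U)$ is represented by
\begin{equation*}
   N\otimes_{kQ}(Z_\bullet\otimes_kU)\cong(N\otimes_kZ_\bullet)\otimes_{kQ}U\,,
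\end{equation*}
where $Q$ acts diagonally on $N\otimes_kZ_\bullet$ from the right. The latter is an exact sequence of bimodules with both end terms $N$, and it splits as a sequence of right $kQ$-modules. Using a $kQ$-linear contracting homotopy to compare it with the bar resolution of $P$, tensored over $k$ with $N$, we obtain a cocycle $z\colon P^{2n}\to\End_{kQ}(N)$. For every $U$, the cocycle $z\otimes1$ with values in $\End_k(N\otimes_{kQ}U)$ represents $\Psi(\eta_U)$. Now apply the first paragraph to the values of $z$.
\end{proof}

\begin{nothing}\label{noth Quillen} {\em Quillen's stratification.}\quad
If $V$ is an elementary abelian $p$-group then the set of points of $\calH_V$ is naturally identified with $V\otimes_{\FF_p}\LL$. We call $(V,v)$ a {\em minimal pair} of $G$ if $V\le G$ is elementary abelian and $v\in V\otimes\LL$ lies in no $V_1\otimes\LL$ with $V_1<V$. The stabilizer of a minimal pair in $G$ is $C_G(V)$. For $V\le K\le G$, let $v_K$ be the point $v\circ\res^K_V$ of $\calH_K$. Quillen's theorem (\cite{Quillen}, see also \cite[Section~5.6]{Benson}) states that $(V,v)\mapsto v_G$ induces a bijection from the conjugacy classes of minimal pairs of $G$ to the points of $\calH_G$. One has $\dim(v_G)\le\rk(V)$, with equality if the coordinates of $v$ are algebraically independent over $k$.

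Let $(V,v)$ be a minimal pair and $L:=C_G(V)$. As $L$ fixes $(V,v)$, the theorem has the following consequence for $K\le L$.
\begin{equation}\label{eqn over}
   \begin{gathered}
   \text{If $V\le K$ then $v_K$ is the only point of $\calH_K$ over $v_L$;}\\
   \text{otherwise there is no such point.}
   \end{gathered}
\end{equation}
\end{nothing}

The next proposition is a version for stalks of Benson's equivalence \cite{Benson1995} for modules supported on a line. The compatibility of that equivalence with the Brauer correspondence was noted by Carlson and Rickard \cite{CR}. We include a proof of the form that we need.

\begin{proposition}\label{prop centralizer}
Let $(V,v)$ be a minimal pair of $G$, $y:=v_G$ and $L:=C_G(V)$. The functors $X\mapsto f\Res^G_L(X)$ induce an $(\calH_G)_y$-linear equivalence
\begin{equation*}
   \calE(\Bbar)_y\to\prod_f\calE(kLf)_{v_L}\,,
\end{equation*}
where $f$ runs through the blocks of $kL$ with $\br_V(b)f=f$.
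\end{proposition}

\begin{proof}
Restriction, corestriction and conjugation are $\calH_G$-linear, so they extend to stalks at $y$. Let $\epsilon\in(\calH_L)_y$ be the idempotent of $v_L$. For $g\in G\smallsetminus L$, the restrictions of $\epsilon$ and ${}^g\epsilon$ to $L\cap{}^gL$ have product zero. Otherwise, some minimal pair of $L\cap{}^gL$ would be $L$-conjugate to $(V,v)$ and ${}^gL$-conjugate to ${}^g(V,v)$. It would then be equal to both, which forces $g\in L$. For a $kG$-module $U$, the Mackey formula and Frobenius reciprocity therefore give
\begin{equation*}
   \epsilon\cdot\res^G_L(\cores^G_L(\epsilon a))=\epsilon a\quad\text{for all }a\in\hat\calH_L(U)_y\,.
\end{equation*}
So $\epsilon\cdot\res^G_L\colon\hat\calH_G(U)_y\to\hat\calH_L(U)_{v_L}$ is surjective. The same calculation in $(\calH_L)_y$ shows that $\epsilon\cdot\res^G_L(\cores^G_L(\epsilon))=\epsilon$. Hence $\cores^G_L(\epsilon)$ is a unit of the local ring $(\calH_G)_y$. Since $\cores^G_L(\epsilon\cdot\res^G_L(a))=\cores^G_L(\epsilon)a$, the map $\epsilon\cdot\res^G_L$ is also injective.

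Thus restriction induces a fully faithful functor $\calE(kG)_y\to\calE(kL)_{v_L}$. It is an equivalence, because both categories are idempotent complete and every $kL$-module is a summand of a restricted module.

Finally, in $kG$ the element $b-\br_V(b)$ is a linear combination of sums over $L$-conjugation orbits of elements $g\notin L$. On a $kG$-module $X$, such a sum acts as a corestriction from $K:=C_L(g)$. Since $V\not\le K$, we have $\hat\calH_K(\End_k(X))_{v_L}=0$ by (\ref{eqn stalks}) and (\ref{eqn over}). So $b$ and $\br_V(b)$ induce the same endomorphism of $\Res^G_L(X)$ in $\calE(kL)_{v_L}$, and the result follows.
\end{proof}

The {\em rank} $\rk(D)$ is the largest rank of an elementary abelian subgroup of $D$. In the situation of Proposition~\ref{prop centralizer}, we denote by $\calC_f$ the factor of $\calE(\Bbar)_y$ which corresponds to $f$.

\begin{proposition}\label{prop generic}
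Assume in Proposition~\ref{prop centralizer} that $\rk(V)=\rk(D)>0$, and let $f$ be a block of $kL$ with $\br_V(b)f=f$. There exist a defect group $Q\ge V$ of $f$ and a functor $\rho\colon\lmod{\Bbar}\to\lmod{kQ}$ with left adjoint $\iota$, both given by bimodules that are projective on both sides, with the following properties.

\smallskip
{\rm (a)} The functors induced by $\rho$ and $\iota$ between $\calE(\Bbar)$ and $\calE(kQ)$ are $\calH_G$-linear.

\smallskip
{\rm (b)} With $w:=v_Q$, the functor $\calE(\Bbar)_y\to\calE(kQ)_w$ induced by $\rho$ is the projection onto $\calC_f$, followed by an equivalence $\bar\rho\colon\calC_f\to\calE(kQ)_w$. The inverse of $\bar\rho$ sends a $kQ$-module $U$ to the image of the idempotent $\iota((\epsilon_w)_U)$ of $\iota(U)$, where $\epsilon_w\in\calH_Q\otimes_{\calH_G}(\calH_G)_y$.

\smallskip
{\rm (c)} There is a sign $t$ with $\dim_k(\rho(X))=t\,\delta_B(X)$ in $\FF_p$ for all $\Bbar$-modules $X$.
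\end{proposition}

\begin{proof}
After conjugating $(D,f_D)$, we may assume that $(V,f)\le(D,f_D)$ and that $V$ is fully $\calF$-centralized. Set $Q:=C_D(V)$. Since $V$ has maximal rank, every element of order $p$ in $Q$ lies in $V$, and is therefore centralized by $L$. For odd $p$, a $p'$-automorphism of a $p$-group that fixes all elements of order $p$ is trivial, see \cite[Theorem~5.3.10]{Gorenstein}. So $N_L(R)/C_L(R)$ is a $p$-group for all $R\le Q$, and $f$ is nilpotent.

By \cite{Puig}, a source algebra of $kLf$ is isomorphic, as an interior $Q$-algebra, to $\End_k(T)\otimes_kkQ$ for a $kQ$-module $T$ of dimension prime to $p$. Hence there is a Morita equivalence $\rho_0\colon\lmod{kLf}\to\lmod{kQ}$ such that $T\otimes_k\rho_0(-)$ is a direct summand of the functor $\Res^L_Q$. As $k$ is a summand of $T^*\otimes_kT$, the functor $\rho_0$ is a direct summand of $T^*\otimes_k\Res^L_Q(-)$. It therefore induces an $\calH_L$-linear equivalence $\calE(kLf)\to\calE(kQ)$. By (\ref{eqn over}), this yields an equivalence $\calE(kLf)_{v_L}\to\calE(kQ)_w$.

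Set $\rho:=\rho_0(f\Res^G_L(-))$ and $\iota:=b\,\Ind_L^G(\rho_0^{-1}(-))$. The adjunction passes to the categories $\calE$ and to their stalks at $y$. The functor $\rho$ is $\calH_G$-linear, hence so is its left adjoint. This is (a). The first statement of (b) now follows from Proposition~\ref{prop centralizer}. The functor $\calE(\Bbar)_y\to\calE(kQ)_w$ has as left adjoint, on the one hand, $\bar\rho^{-1}$ followed by the inclusion of $\calC_f$, and on the other hand, the restriction of $\iota$ to the factor $\calE(kQ)_w$ of $\calE(kQ)_y$. This gives the second statement. Part (c) is Lemma~\ref{lem nilpotent}, because $\dim_k(\rho(X))$ is the composition length of $fX$.
\end{proof}


\section{Proof of Theorem~\ref{thm stable}}\label{sec stable}

By Theorem~\ref{thm main}, only the congruence $e(B)\equiv e(C)\bmod p$ has to be proved. It is trivial for $p=2$. If one of the blocks has defect zero then both stable categories vanish, and $e(B)=e(C)=1$. So we assume that $p$ is odd and that $D\neq1\neq E$.

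Let $M$ be a $(\Bbar,\Cbar)$-bimodule inducing a stable equivalence of Morita type, and let $M^*$ be its $k$-dual. Thus $M$ is projective on both sides, the functors $\theta:=M\otimes_{\Cbar}-$ and $\theta^*:=M^*\otimes_{\Bbar}-$ are adjoint on both sides, and their compositions are the identity functors up to projective summands. The proof has five steps.

\bigskip
{\sc Step 1.}\quad The classes of projective modules span $\QQ\otimes G_0(\Cbar)$, so the adjunction gives $\langle\theta Y,X\rangle=\langle Y,\theta^*X\rangle$ for all $X$ and $Y$. Hence $\langle\theta Y,\theta Y'\rangle\equiv\langle Y,Y'\rangle\bmod\ZZ$. By \ref{noth form}, $|E|$ divides $|D|$, and by symmetry $|D|=|E|$. Since $p$ divides this number, $\theta$ satisfies the hypothesis of Lemma~\ref{lem lambda}. As $\delta_B$ vanishes on projective modules, we obtain $\lambda\in\FF_p^\times$ with
\begin{equation}\label{eqn lambda}
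   \delta_B\circ\theta=\lambda\,\delta_C\,,\quad\delta_C\circ\theta^*=\lambda^{-1}\delta_B\,,\quad\text{and}\quad\lambda^2=e(B)/e(C)\,.
\end{equation}
We have to show that $\lambda^2=1$.

\smallskip
{\sc Step 2.}\quad We identify $\calE:=\calE(\Bbar)$ with $\calE(\Cbar)$ by means of $\theta^*$. Then both $\calH_G$ and $\calH_H$ map to the commutative ring of natural endomorphisms of the identity functor of $\calE$. Let $S$ be the subalgebra generated by their images, so that $\calE$ is $S$-linear. We claim that $S$ is finite over $\calH_G$ and over $\calH_H$, and that its Krull dimension is $\rk(D)=\rk(E)$.

Let $X$ be the direct sum of the simple $\Bbar$-modules and let $J$ be the kernel of $S\to\End_\calE(X)$. Then $J$ annihilates $\Hom(X,Y)$ for all $Y$. By half exactness, $J^m=0$, where $m$ is the Loewy length of $\Bbar$. The ring $S/J$ embeds into $\End_\calE(X)$, so it is finite over $\calH_G$. Since $S$ is noetherian, each $J^a/J^{a+1}$ is a finitely generated $S/J$-module. So $S$ is finite over $\calH_G$.

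Let $x$ be any point of $S$. As $J$ is nilpotent, $(S/J)_x\neq0$. By flatness $\End_\calE(X)_x\neq0$, and so $\calE_x\neq0$. Write the restriction $y$ of $x$ to $\calH_G$ as $v_G$ for a minimal pair $(V,v)$. Then $\calE_y\neq0$, and Proposition~\ref{prop centralizer} shows that $\br_V(b)\neq0$. Therefore
\begin{equation}\label{eqn rank}
   \dim(x)=\dim(y)\le\rk(V)\le\rk(D)\,.
\end{equation}
Conversely, choose an elementary abelian subgroup $V\le D$ of rank $\rk(D)$, and choose $v$ with algebraically independent coordinates. Then $\br_V(b)\neq0$, and $\calE_{v_G}\neq0$ by Proposition~\ref{prop generic}(b). Hence $S$ has a point over $v_G$, and its dimension is $\rk(D)$. The same arguments apply to $H$, and the claim is proved.

\smallskip
{\sc Step 3.}\quad Fix a point $x$ of $S$ of maximal dimension, and let $y$ and $y'$ be its restrictions to $\calH_G$ and $\calH_H$. Equality holds in (\ref{eqn rank}). So Proposition~\ref{prop generic} applies to $B$ at $y$ and to $C$ at $y'$, and we obtain decompositions
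\begin{equation*}
   \calE_y=\prod_f\calC_f\quad\text{and}\quad\calE_{y'}=\prod_{f'}\calC'_{f'}\,.
\end{equation*}
By Lemma~\ref{lem unit}(a), each of these factors contains an indecomposable object which has a non-zero morphism to every non-zero object of the factor. So none of them is a product of two non-zero categories. Now $\calE_x$ is a non-zero direct factor of both $\calE_y$ and $\calE_{y'}$. It is therefore the product of some of the $\calC_f$ and also the product of some of the $\calC'_{f'}$, and these two decompositions into indecomposable factors coincide.

Choose one factor $\calC=\calC_f=\calC'_{f'}$ of $\calE_x$. Let $Q,w,\rho,\iota$ and $Q',w',\rho',\iota'$ be the data attached to $f$ and $f'$ in Proposition~\ref{prop generic}. We have equivalences
\begin{equation*}
   \bar\rho\colon\calC\to\calE(kQ)_w\quad\text{and}\quad\bar\rho'\colon\calC\to\calE(kQ')_{w'}\,,
\end{equation*}
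which are linear over $(\calH_G)_y$ and $(\calH_H)_{y'}$, respectively. For an object $Y$ of $\calC$ set $\partial(Y):=\Dim(\bar\rho(Y))$ and $\partial'(Y):=\Dim(\bar\rho'(Y))$. Let $\one:=\bar\rho^{-1}(k)$ and $\one':=\bar\rho'^{-1}(k)$. If $X$ is a $\Bbar$-module and $X_\calC$ is its component in $\calC$, then $\bar\rho(X_\calC)\cong\rho(X)$ and $\bar\rho'(X_\calC)\cong\rho'(\theta^*X)$. By Proposition~\ref{prop generic}(c) and (\ref{eqn lambda}),
\begin{equation}\label{eqn global}
   \partial(X_\calC)=\pm\delta_B(X)\quad\text{and}\quad\partial'(X_\calC)=\pm\lambda^{-1}\delta_B(X)\,.
\end{equation}

\smallskip
{\sc Step 4.}\quad We show that
\begin{equation}\label{eqn units}
   \partial'(\one)=\pm\lambda^{-1}\quad\text{and}\quad\partial(\one')=\pm\lambda\,.
\end{equation}
Let $U$ be a $kQ$-module. By Proposition~\ref{prop generic}(b), $\bar\rho^{-1}(U)$ is the summand of $\iota(U)$ cut out by $\epsilon_w\in\calH_Q\otimes_{\calH_G}(\calH_G)_y$. Since this summand lies in $\calE_x$, we may replace $\epsilon_w$ with its image $\epsilon$ in $\calH_Q\otimes_{\calH_G}S_x$. Here we use the ring homomorphism
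\begin{equation*}
   \calH_Q\otimes_{\calH_G}S\to\End_\calE(\iota(U))\,,\quad\eta\otimes s\mapsto s\cdot\iota(\eta_U)\,,
\end{equation*}
which is well defined by Proposition~\ref{prop generic}(a). By (\ref{eqn stalks}), $\calH_Q\otimes_{\calH_G}S_x$ is a direct factor of
\begin{equation*}
   \calH_Q\otimes_{\calH_G}S\otimes_{\calH_H}(\calH_H)_{y'}\,.
\end{equation*}
As $S$ is generated by the images of $\calH_G$ and $\calH_H$, we can write $\epsilon=\sum_a\eta_a\otimes1\otimes r_a$ in this ring, with $\eta_a\in\calH_Q$ and $r_a\in(\calH_H)_{y'}$. These elements do not depend on $U$.

The functor $\Psi:=\rho'\circ\theta^*\circ\iota$ is given by a $(kQ',kQ)$-bimodule which is projective on both sides. By the above, $\bar\rho'(\bar\rho^{-1}(U))$ is the image of the idempotent $\sum_ar_a\Psi((\eta_a)_U)$ of $\Psi(U)$ in $\calE(kQ')_{w'}$. Taking its trace and using Lemma~\ref{lem trace}, we find
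\begin{equation*}
   \partial'(\bar\rho^{-1}(U))=\sum_ar_a\tr\bigl(\Psi((\eta_a)_U)\bigr)=\dim_k(U)\cdot\partial'(\one)\,.
\end{equation*}
Now choose a $\Bbar$-module $X$ with $\delta_B(X)\neq0$ and take $U:=\rho(X)$. Then $\bar\rho^{-1}(U)\cong X_\calC$, and (\ref{eqn global}) gives $\pm\lambda^{-1}\delta_B(X)=\delta_B(X)\,\partial'(\one)$. This is the first equation in (\ref{eqn units}). The second follows by interchanging $B$ and $C$.

\smallskip
{\sc Step 5.}\quad Since $\ker(x)$ is a minimal prime, $S_x$ is an artinian local ring. For an object $Y$ of $\calC$, let $\ell(Y)$ be the length of the finitely generated $S_x$-module $\End_\calC(Y)$. The length of $\End_\calC(Y)$ over $(\calH_G)_y$ is $\ell(Y)$ times the degree of the residue field extension of $(\calH_G)_y\to S_x$, and this degree is finite and independent of $Y$.

By (\ref{eqn units}), Lemma~\ref{lem unit}(b) applies to $\bar\rho(\one')$. As $\bar\rho$ is $(\calH_G)_y$-linear, it gives an isomorphism
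\begin{equation*}
   \End_\calC(\one')\cong\End_\calC(\one)\oplus W
\end{equation*}
of $(\calH_G)_y$-modules, where $W=0$ implies $\partial(\one')^2=1$. In particular $\ell(\one')\ge\ell(\one)$. The same argument with $\bar\rho'(\one)$ and $(\calH_H)_{y'}$ gives $\ell(\one)\ge\ell(\one')$. Hence $W=0$, and $\lambda^2=\partial(\one')^2=1$. By (\ref{eqn lambda}), $e(B)\equiv e(C)\bmod p$.
\qed


\section{Proof of Theorem~\ref{thm examples}}\label{sec examples}

We use class preserving automorphisms of a group with a normal abelian Sylow $p$-subgroup. Such automorphisms were used by Livesey and Marchi \cite{LM} to produce non-trivial Morita self-equivalences that fix all irreducible characters.

\begin{nothing}
Choose a power $q$ of $p$ with $n^2\mid q-1$, and let $U=\langle u\rangle$ be the subgroup of order $n$ in $\FF_q^\times$. Let $V$ be the additive group of $\FF_{q^n}$, let $\sigma$ be the automorphism $v\mapsto v^q$, and let $N\colon\FF_{q^n}^\times\to\FF_q^\times$ be the norm. Set
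\begin{equation*}
   A:=N^{-1}(U)\,,\quad W:=A\rtimes\langle\sigma\rangle\,,\quad\text{and}\quad X:=V\rtimes W\,,
\end{equation*}
where $A$ acts on $V$ by multiplication. Then $W$ is a $p'$-group acting faithfully on $V$. Let $\nu\colon X\to U$ be the epimorphism which is trivial on $V$ and satisfies $\nu(a\sigma^m)=N(a)u^m$ for $a\in A$. Set $X_0:=\ker(\nu)$.
\end{nothing}

\begin{lemma}\label{lem extend}
Every irreducible character of $X_0$ extends to $X$.
\end{lemma}

\begin{proof}
We show that $\nu(C_X(x))=U$ for all $x\in X$. Then $X$ fixes every conjugacy class of $X_0$, hence every irreducible character, and the lemma follows since $X/X_0$ is cyclic.

After conjugation, $x=vw$ with $w\in W$ and $v\in C_V(w)$. Suppose that $v=0$. The elements $z\in\FF_q^\times$ with $z^{n^2}=1$ lie in $A$ and are central in $W$, and their images $\nu(z)=z^n$ exhaust $U$. Now suppose that $v\neq0$. The element $w_v:=(v/v^q)\sigma$ lies in $W$ and fixes $v$, and $\nu(w_v)=u$. Since $C_W(v)\cap A=1$, the group $C_W(v)$ is cyclic. It contains $w$ and $w_v$, so $w_v$ centralizes $x$.
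\end{proof}

\begin{proof} {\em of Theorem~\ref{thm examples}.}\quad
Let $T$ be the group of upper unitriangular $3\times3$ matrices over $\ZZ/n\ZZ$. Its center $Z$ is cyclic of order $n$, and there is an epimorphism $\pi\colon T\to U\times U$ with kernel $Z$. Let $\vartheta$ be a faithful linear character of $Z$. The unique irreducible character $\xi$ of $T$ over $\vartheta$ has degree $n$ and vanishes outside $Z$. Set
\begin{equation*}
   G:=\{(x_1,x_2,t)\in X\times X\times T\mid(\nu(x_1),\nu(x_2))=\pi(t)\}\,,\quad H:=X_0\times X_0\times Z\,.
\end{equation*}
These groups are solvable, $H$ is normal of index $n^2$ in $G$, and $D:=V\times V$ is a normal Sylow $p$-subgroup of both, with $C_G(D)=C_H(D)=D\times Z$. Take $\calO$ large enough for $G$, and let $b=c\in\calO Z$ be the idempotent of $\vartheta$. It is central in $\calO G$, and it is a block idempotent of $\calO C_G(D)$. As $D$ is normal, it is therefore a block idempotent of $\calO G$ and of $\calO H$, with defect group $D$. For the blocks $B=\calO Gb$ and $C=\calO Hc$ we have
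\begin{equation*}
   b(B)=b(C)=n\quad\text{and}\quad e(B)=[G:D\times Z]=n^2\,e(C)\,.
\end{equation*}

The irreducible characters of $C$ are the $\psi=\phi\times\vartheta$ with $\phi\in\Irr(X_0\times X_0)$. By Lemma~\ref{lem extend}, $\phi$ has an extension $\hat\phi$ to $X\times X$. Let $\chi_\psi$ be the restriction of $\hat\phi\times\xi$ to $G$. It vanishes outside $H$ and restricts to $n\psi$ on $H$. So it has norm $n^2/[G:H]=1$ and is irreducible, and $\Ind_H^G(\psi)=n\chi_\psi$. It follows that $\psi\mapsto\chi_\psi$ is a bijection from $\Irr(\KK Hc)$ to $\Irr(\KK Gb)$.

Let $\mu$ be the character with $I_\mu(\psi)=\chi_\psi$. Then $n\mu$ is the character of the $(B,C)$-bimodule $B$. This bimodule is projective on both sides, so $n\mu$ satisfies Conditions (i) and (ii), by \cite[Proposition~1.2]{Broue}. Since $n$ is a unit in $\calO$, so does $\mu$. Thus $\mu$ is a perfect isometry, and the quotients in (\ref{eqn quotient}) are all equal to $n^2/n=n$.
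\end{proof}


\section{Proof of Theorem~\ref{thm app}}\label{sec app}

\begin{proof} {\em of Theorem~\ref{thm app}(a).}\quad
Let $\mu$ be a perfect isometry between $B$ and $C$, and define $\alpha$ by $I_\mu(\psi)=\pm\alpha(\psi)$. Since the quotients in (\ref{eqn quotient}) are units of $\ZZ_{(p)}$, the bijection $\alpha$ preserves heights and satisfies $r(\alpha(\psi))=\pm\beta(\mu)r(\psi)$ in $\FF_p$. By Corollary~\ref{cor main}, $\beta(\mu)=\pm1$.
\end{proof}

\begin{proof} {\em of Theorem~\ref{thm app}(b).}\quad
By \cite{Rickard}, there is a two-sided tilting complex $X_\bullet$ of $(\ZZ_pG\tilde b,\ZZ_pH\tilde c)$-bimodules. Its character has values in $\QQ_p$, so it induces a $\Gamma$-equivariant bijection $\alpha'\colon\Irr(\KK H\tilde c)\to\Irr(\KK G\tilde b)$. In particular, $\alpha'$ preserves the fields $\QQ_p(\psi)$. The complex $\QQ_p\otimes X_\bullet$ induces a derived equivalence between semisimple algebras. It sends each simple module to a shift of a simple module with an isomorphic endomorphism algebra, as in \cite[Section~5]{Boltje}. So $\alpha'$ also preserves Hasse invariants.

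The derived equivalence given by $\calO\otimes X_\bullet$ matches $b$ with a block of $\calO H\tilde c$, which is ${}^\tau c$ for some $\tau\in\Gamma$. Thus the restriction of $\alpha'$ to $\Irr(\KK H\,{}^\tau c)$ comes from a perfect isometry $\mu$ between $B$ and $\calO H\,{}^\tau c$. Since $\alpha'$ is equivariant and $\Gamma$ is abelian, $b$, ${}^\tau c$ and $c$ have the same stabilizer in $\Gamma$. The invariants $b(-)$ and $e(-)$ do not change under Galois conjugation, so $\beta(\mu)=\pm1$ by Theorem~\ref{thm main}. Finally, $\psi$ and ${}^\tau\psi$ have the same degree, the same field of values over $\QQ_p$, and the same Hasse invariant. By the argument for (a), the bijection $\alpha(\psi):=\alpha'({}^\tau\psi)$ has all the required properties.
\end{proof}


\end{document}
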